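\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cf}{\widetilde{f}}
\newcommand{\hf}{\widehat{f}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[CR GJMS operators via adapted extensions]{The CR GJMS operators, the $Q'$-curvature, and adapted ambient extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CR GJMS operator; $P$-prime operator; $Q$-prime curvature; ambient metric; CR tractors}
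\subjclass[2020]{Primary 32V05; Secondary 32T15}

\begin{abstract}
We give a short proof of the formulae of Case--Gover and Takeuchi for the CR GJMS operators, the $P'$-operator and the $Q'$-curvature of a torsion-free pseudo-Einstein contact form. Functions are extended holomorphically along the complexified Reeb orbits. The ambient Laplacian preserves the class of suitably weighted extensions of this kind, and each application of it produces one factor. We also give a short, independent proof of the general tractor formula of Case and Gover for the CR GJMS operators.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

On a pseudohermitian manifold $(M^{2n+1},H,\theta)$, the powers $(-\Delta_b)^k$ of the sublaplacian with $1\le k\le n+1$ have CR invariant modifications $P_{2k}$. These are the CR GJMS operators of Gover and Graham~\cite{GG}. The critical operator $P_{2n+2}$ annihilates CR pluriharmonic functions, and this gives rise to two secondary objects: the $P'$-operator, which acts on those functions, and the $Q'$-curvature of a pseudo-Einstein contact form. The former was found on the sphere by Branson, Fontana and Morpurgo~\cite{BFM}. Both were defined in dimension three by Case and Yang~\cite{CY} and in all dimensions by Hirachi~\cite{H}.

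All three objects are defined by powers of the Laplacian $\Delta$ of Fefferman's ambient metric, and they are hard to write down in general. Closed formulae are known when $\theta$ is \emph{Einstein}, meaning pseudo-Einstein and torsion-free. In the following statement, $T=\nabla_0$ is the Reeb field, $2(n+1)P$ is the Webster scalar curvature, and
\[ L_c=-\Delta_b+icT+\frac{n^2-c^2}{n}P . \]

\begin{thm}[{\cite[Theorem~1.1]{CG}, \cite{T}}]
\label{thm:factorisation}
On an embeddable Einstein pseudohermitian manifold $(M^{2n+1},H,\theta)$, the operators $L_c$ commute, and
\begin{align}
\label{eqn:P} P_{2k}&=L_{k-1}L_{k-3}\dotsm L_{1-k}\qquad(1\le k\le n+1),\\
\label{eqn:Pprime} P'&=n!\left(\frac2n\right)^{n+1}\prod_{\ell=0}^n(-\Delta_b+2\ell P),\\
\label{eqn:Qprime} Q'&=(n!)^2\left(\frac{4P}{n}\right)^{n+1}.
\end{align}
\end{thm}

Pairing $L_c$ with $L_{-c}$ puts~\eqref{eqn:P} in the form given in~\cite{CG}. When $k$ is odd, the unpaired factor $L_0$ is the CR Yamabe operator. The cases of the Heisenberg group and the sphere go back to~\cite{G,BFM}.

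Case and Gover deduce Theorem~\ref{thm:factorisation} from the following formula, which needs no Einstein condition. The notation is explained in Section~\ref{sec:tractor}.

\begin{thm}[{\cite[Theorem~6.6]{CG}}]
\label{thm:tractor}
Let $(M^{2n+1},H)$ be an embeddable CR manifold and let $2\le k\le n+1$. Let $C_1,\dotsc,C_k$ be tractor indices, with $C_1$ barred, $C_2$ unbarred, and the others of either type. There is a tractor operator $\Psi$ such that, on densities of weight $\bigl(\frac{k-n-1}2,\frac{k-n-1}2\bigr)$,
\[ (-1)^kZ_{C_k}\dotsm Z_{C_1}\Delta^k=D_{C_k}\dotsm D_{C_1}+\Psi_{C_k\dots C_1}{}^{A\bar B}D_AD_{\bar B}, \]
and such that $I^{C_k}\dotsm I^{C_1}\Psi_{C_k\dots C_1}{}^{A\bar B}=0$ for every parallel standard tractor $I$.
\end{thm}

Takeuchi~\cite{T} proves Theorem~\ref{thm:factorisation} without tractors, starting from an explicit Ricci-flat ambient metric. He reaches~\eqref{eqn:P} through commutation identities between $\Delta$ and multiplication by powers of the fibre coordinate. He treats $P'$ by a further calculation, which expresses it as a lower order invariant operator composed with a fourth order operator.

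Our proof of Theorem~\ref{thm:factorisation} uses Takeuchi's metric, which we rederive in Section~\ref{sec:einstein}. The simplification is in what comes next. We extend each function $f$ on $M$ to the function $\hf$ which is holomorphic along the complexified Reeb orbits. For two explicit ambient functions $\tau$ and $h_\theta$, substitution into $\Delta$ gives, for every $w\in\bR$,
\begin{align*}
-2\Delta(\tau^w\hf\,)&=\tau^{w-1}\widehat{L_{n+2w}f},\\
-2\Delta(h_\theta^w\hf\,)&=\tfrac{2w}{n}h_\theta^{w-1}(\Delta_b+2wP)\hf\qquad\text{if $f$ is CR holomorphic}.
\end{align*}
In each identity the output has the same form as the input. Iterating the first gives~\eqref{eqn:P}. Iterating the second and taking the coefficients of $w$ and $w^2$ gives~\eqref{eqn:Pprime} and~\eqref{eqn:Qprime}. Thus no identity for powers of $\Delta$ is needed, and the formulae for $P'$ and $Q'$ come out together, already factored, without using~\eqref{eqn:P}. This is done in Section~\ref{sec:product}.

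The model for this argument is a conformal one. The GJMS operators of an Einstein metric factor~\cite{Go,FG}, and Matsumoto~\cite{M} obtains factorisations of this kind from a class of extensions preserved by the ambient Laplacian; see also~\cite{C}. Our contribution is to identify the extensions which do this in CR geometry. Reading off $P'$ and $Q'$ as Taylor coefficients in the weight is Hirachi's version~\cite{H} of Branson's continuation argument~\cite{B}.

Theorem~\ref{thm:tractor} is therefore not needed for Theorem~\ref{thm:factorisation}, but its proof can also be shortened by a choice of extension. In Section~\ref{sec:tractor} we apply the $D$-operators one at a time to an approximately harmonic extension. The result is a telescoping sum, which replaces the long inductive computation of $\Delta^kD_AD_{\bar B}$ on arbitrary tensors in~\cite[Proposition~6.2]{CG}. The conversion of ambient derivatives into $D$-operators follows the method of Gover and Peterson~\cite{GP}, as it does in~\cite{Go,CG}.

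\section{Background}
\label{sec:bg}

\subsection{Pseudohermitian conventions}
Our normalisations are those of~\cite{CG}. The Levi form, given by $d\theta=ih_{\alpha\bar\beta}\theta^\alpha\wedge\theta^{\bar\beta}$ in an admissible coframe, is assumed nondegenerate; its signature plays no role. The Tanaka--Webster connection and its torsion $A_{\alpha\beta}=A_{\beta\alpha}$ are determined by
\begin{equation}
\label{eqn:structure}
d\theta^\alpha=\theta^\beta\wedge\omega_\beta{}^\alpha+A^\alpha{}_{\bar\beta}\,\theta\wedge\theta^{\bar\beta},\qquad dh_{\alpha\bar\beta}=\omega_{\alpha\bar\beta}+\omega_{\bar\beta\alpha}.
\end{equation}
The Ricci tensor $R_{\alpha\bar\beta}$ is the coefficient of $\theta^\alpha\wedge\theta^{\bar\beta}$ in $d\omega_\gamma{}^\gamma$, its trace is $2(n+1)P$, and $\Delta_b=\nabla^\gamma\nabla_\gamma+\nabla_\gamma\nabla^\gamma$. Put
\[ \lambda=2P/n. \]
Then $\theta$ is Einstein if $A_{\alpha\beta}=0$ and $R_{\alpha\bar\beta}=(n+1)\lambda h_{\alpha\bar\beta}$, with the further requirement $\nabla_\alpha\lambda=0$ when $n=1$.

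\subsection{The ambient definitions}
Let $M$ be a real hypersurface in a complex manifold $X^{n+1}$. The ambient space is an $(n+2)$-nd root of the canonical bundle of $X$ with its zero section removed, and $\mF$ is the part lying over $M$. Choose holomorphic coordinates $z^j$ on $X$ and a nowhere zero holomorphic function $G$. A root of $G\,dz^1\wedge\dots\wedge dz^{n+1}$ then determines a fibre coordinate $u$. Put $E=u\partial_u$. A function $F$ has \emph{weight} $(w,w')$ if $EF=wF$ and $\bar EF=w'F$, and densities are such functions on $\mF$.

Let $\rho$ be a defining function of $M$ such that $\Imaginary\dbar\rho|_{TM}$ is a positive multiple of $\theta$. Put $r=|u|^2\rho$ and $\cg_{A\bar B}=-\partial_A\partial_{\bar B}r$. One calls $r$ a \emph{Fefferman defining function}, and $\cg$ an \emph{ambient metric}, if
\begin{equation}
\label{eqn:MA}
\lvert\det(\cg_{A\bar B})\rvert=|u|^{2(n+2)}|G|^2\bigl(1+O(\rho^{n+2})\bigr)
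\end{equation}
in the coordinates $(\log u,z^j)$. Such an $r$ exists and is unique modulo $O(\rho^{n+3})$; see~\cite{F,H}. Let $\Delta=\cg^{A\bar B}\nabla_A\nabla_{\bar B}$. For $1\le k\le n+1$ and a density $f$ of weight $(w,w)$, where $n+2w=k-1$, one sets
\begin{equation}
\label{eqn:defP}
P_{2k}f=(-2\Delta)^k\cf\,\big|_{\mF}.
\end{equation}
Here $\cf$ is any extension of $f$ of the same weight; the result depends on neither $\cf$ nor the choice of $r$~\cite{GG}.

If $\theta=\Imaginary\dbar\rho|_{TM}$, then powers of $h_\theta=r/\rho$ identify densities of weight $(w,w)$ with functions on $M$. If $\theta$ is pseudo-Einstein, one chooses $\rho$ so that $\log h_\theta$ is pluriharmonic. Following~\cite[Definitions~4.2 and~5.4]{H}, one then sets
\begin{equation}
\label{eqn:defprime}
P'f=-(-2\Delta)^{n+1}(\cf\log h_\theta)\big|_{\mF},\qquad Q'=\tfrac12(-2\Delta)^{n+1}(\log h_\theta)^2\big|_{\mF},
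\end{equation}
where $f$ is CR pluriharmonic and $\cf$ is its pluriharmonic extension.

These definitions are local and involve only finite Taylor expansions along $M$. Extensions may therefore be taken to be formal power series in a defining function. We may also use any local embedding, since two of them differ by a diffeomorphism which is holomorphic to infinite order along $M$.

\section{Einstein contact forms and the ambient Laplacian}
\label{sec:einstein}

In this section and the next, $\theta$ is Einstein and we work near a point of $M$. We first recall the standard coordinates for a torsion-free contact form (cf.\ \cite{BRT}).

\begin{lem}
\label{lem:coordinates}
There are coordinates $(z,x)\in\bC^n\times\bR$ and a real function $\phi(z)$ such that $\theta=dx+\Imaginary\partial\phi$ and $T=\partial_x$, the fields $W_\alpha=\partial_\alpha+\frac i2\phi_\alpha T$ span $H^{1,0}$, and
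\begin{equation}
\label{eqn:sublaplacian}
h_{\alpha\bar\beta}=\phi_{\alpha\bar\beta},\qquad\Delta_b=h^{\alpha\bar\beta}(W_\alpha W_{\bar\beta}+W_{\bar\beta}W_\alpha).
\end{equation}
Moreover, $\lambda$ is constant, and $e^{(n+1)\lambda\phi}\lvert\det h\rvert=|G_0|^2$ for a holomorphic function $G_0(z)$.
\end{lem}

\begin{proof}
Since the torsion vanishes, the flow of $T$ preserves $H^{1,0}$. Hence the local space of Reeb orbits is a complex manifold, and $d\theta$ descends to a closed real $(1,1)$-form on it. Choose holomorphic coordinates $z$ and a potential $\phi$ with $d\theta=i\partial\dbar\phi$. The form $\theta-\Imaginary\partial\phi$ is closed; call it $dx$. Then $W_\alpha$ is the lift of $\partial_\alpha$ to $\ker\theta$.

In the coframe $\theta^\alpha=dz^\alpha$, the forms $\omega_\alpha{}^\beta=h^{\beta\bar\gamma}\partial h_{\alpha\bar\gamma}$ solve~\eqref{eqn:structure}. They annihilate the $W_{\bar\gamma}$, which gives~\eqref{eqn:sublaplacian}. The Einstein condition becomes
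\[ -\partial\dbar\log\lvert\det h\rvert=(n+1)\lambda\,\partial\dbar\phi . \]
Thus $\lambda$ is a function of $z$ and $d\lambda\wedge d\theta=0$. This forces $d\lambda=0$ if $n>1$, while for $n=1$ that is part of the definition. Hence $\log\lvert\det h\rvert+(n+1)\lambda\phi$ is pluriharmonic.
\end{proof}

In particular $T$ commutes with $W_\alpha$, $W_{\bar\alpha}$ and $\Delta_b$, so the operators $L_c$ commute.

Introduce a real variable $t$ and put $\zeta=\frac12(t-\phi)+ix$. This identifies $M$ with the hypersurface $t=0$ in an open set $X\subset\bC^{n+1}$ with coordinates $(z,\zeta)$. We let $T$, $W_\alpha$ and $\Delta_b$ act on functions of $(z,x,t)$ with $t$ as a parameter, and we set
\[ V=\partial_t-\tfrac i2T,\qquad\text{so that}\qquad V=\bar V-iT. \]
In the coordinates $(z,\zeta)$ we have $t=\zeta+\bar\zeta+\phi$, $V=\partial_\zeta$ and $W_\alpha=\partial_\alpha-\phi_\alpha\partial_\zeta$. So the embedding is CR, and $(V,W_\alpha)$ is the frame of $T^{1,0}X$ dual to $(\partial t,dz^\alpha)$.

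Let $u$ be the fibre coordinate determined by $G=e^{(n+1)\lambda\zeta}G_0$. Following~\cite{T}, put
\begin{equation}
\label{eqn:rho}
\rho=-\int_0^te^{\lambda s}\,ds,\qquad\text{so that}\qquad e^{\lambda t}+\lambda\rho=1.
\end{equation}

\begin{lem}
\label{lem:laplacian}
The function $r=|u|^2\rho$ is a Fefferman defining function, and $h_\theta=|u|^2$. On functions,
\begin{equation}
\label{eqn:laplacian}
|u|^2\Delta=E(\bar V-\lambda\bar E)+V\bar E+e^{-\lambda t}\Bigl(\rho V\bar V+\tfrac12\Delta_b+\tfrac n2(V+\bar V)\Bigr).
\end{equation}
\end{lem}

\begin{proof}
On $TM$ we have $\Imaginary\dbar\rho=\Imaginary\partial t=\theta$. Since $\partial\dbar t=\partial\dbar\phi$, the matrix of $-\partial\dbar r$ in the frame $(E,V,W_\alpha)$ and, by~\eqref{eqn:rho}, its inverse are
\[
|u|^2\begin{pmatrix}-\rho&e^{\lambda t}&0\\e^{\lambda t}&\lambda e^{\lambda t}&0\\0&0&e^{\lambda t}h_{\alpha\bar\beta}\end{pmatrix}
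\quad\text{and}\quad
|u|^{-2}\begin{pmatrix}-\lambda&1&0\\1&e^{-\lambda t}\rho&0\\0&0&e^{-\lambda t}h^{\alpha\bar\beta}\end{pmatrix}.
\]
The first has determinant $-|u|^{2(n+2)}e^{(n+1)\lambda t}\det h$, whose modulus is $|u|^{2(n+2)}|G|^2$. The frame differs from the coordinate frame of $(\log u,\zeta,z)$ by a unipotent matrix, so~\eqref{eqn:MA} holds with no error term.

To find $\Delta F$, contract the inverse matrix with $\partial\dbar F$. As $E$ and $V$ are coordinate fields, the entries of $\partial\dbar F$ in the upper block are $E\bar EF$, $E\bar VF$, $V\bar EF$ and $V\bar VF$. The entries in the lower block are
\[ \partial\dbar F(W_\alpha,W_{\bar\beta})=W_\alpha W_{\bar\beta}F+h_{\alpha\bar\beta}\bar VF=W_{\bar\beta}W_\alpha F+h_{\alpha\bar\beta}VF. \]
Averaging these two expressions and using~\eqref{eqn:sublaplacian} gives~\eqref{eqn:laplacian}.
\end{proof}

\section{The factorisations}
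\label{sec:product}

Given a complex-valued function $f$ on $M$, define the formal power series
\[ \hf=\sum_{j\ge0}\frac1{j!}\Bigl(-\frac{it}2\Bigr)^jT^jf . \]
It restricts to $f$ at $t=0$ and satisfies $\bar V\hf=0$. The map $f\mapsto\hf$ commutes with $T$, $W_{\bar\alpha}$ and $\Delta_b$, because $T$ does. We compute $\Delta$ on two weighted versions of $\hf$. The first is adapted to the CR GJMS operators.

\begin{prop}
\label{prop:first}
Let $\tau=|u|^2e^{\lambda t}$. For every function $f$ on $M$ and every $w\in\bR$,
\[ -2\Delta(\tau^w\hf\,)=\tau^{w-1}\widehat{L_{n+2w}f}. \]
\end{prop}

\begin{proof}
The function $F=\tau^w\hf$ satisfies $\bar EF=wF$ and $\bar VF=\lambda wF$, and hence $VF=(\lambda w-iT)F$. The first term of~\eqref{eqn:laplacian} annihilates $F$. By~\eqref{eqn:rho}, the others give
\begin{align*}
\tau\Delta F&=(e^{\lambda t}+\lambda\rho)\,wVF+\tfrac12\Delta_bF+\tfrac n2(V+\lambda w)F\\
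&=\Bigl(\tfrac12\Delta_b-\tfrac i2(n+2w)T+\lambda w(n+w)\Bigr)F=-\tfrac12L_{n+2w}F.\qedhere
\end{align*}
\end{proof}

The second is adapted to $P'$ and $Q'$.

\begin{prop}
\label{prop:second}
If $f$ is CR holomorphic, then so is $\Delta_bf$, and for every $w\in\bR$,
\[ -2\Delta(h_\theta^w\hf\,)=\frac{2w}n\,h_\theta^{w-1}(\Delta_b+2wP)\hf. \]
\end{prop}

\begin{proof}
Since $W_{\bar\beta}f=0$ and $[W_{\bar\beta},W_\alpha]=ih_{\alpha\bar\beta}T$, we have $\Delta_bf=inTf$, which is CR holomorphic. The function $F=|u|^{2w}\hf$ therefore satisfies $\bar VF=0$ and $VF=-iTF=-\frac1n\Delta_bF$. So the last term of~\eqref{eqn:laplacian} annihilates $F$, and the others give
\[ |u|^2\Delta F=-\lambda w^2F+wVF=-\frac wn(\Delta_b+2wP)F.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorisation}]
Let $n+2w=k-1$. Since $\tau=h_\theta$ on $\mF$, we may take $\cf=\tau^w\hf$ in~\eqref{eqn:defP}. Applying Proposition~\ref{prop:first} with the exponents $w,w-1,\dotsc,w-k+1$ gives~\eqref{eqn:P}.

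Now let $f$ be CR holomorphic and let $w\in\bR$ be arbitrary. Applying Proposition~\ref{prop:second} $n+1$ times gives
\begin{equation}
\label{eqn:generating}
(-2\Delta)^{n+1}(h_\theta^w\hf\,)\big|_{\mF}=h_\theta^{w-n-1}\Bigl(\frac2n\Bigr)^{n+1}\prod_{\ell=0}^n(\ell-w)\bigl(-\Delta_b+2(\ell-w)P\bigr)f.
\end{equation}
The function $\log h_\theta=\log|u|^2$ is pluriharmonic. Also $\hf$ is holomorphic, so $\Real\hf$ is the pluriharmonic extension of $\Real f$. Expand~\eqref{eqn:generating} about $w=0$, noting that the right side is divisible by $w$. By~\eqref{eqn:defprime}, the real parts of the coefficients of $w$ give~\eqref{eqn:Pprime} applied to $\Real f$. Every CR pluriharmonic function is locally of this form.

For $f=1$, the right side of~\eqref{eqn:generating} is $h_\theta^{w-n-1}(4P/n)^{n+1}w^2\prod_{\ell=1}^n(\ell-w)^2$. Comparing the coefficients of $w^2$ gives~\eqref{eqn:Qprime}.
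\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:first} does not use the value of $EF$. It therefore applies to $u^w\bar u^{w'}e^{\lambda w't}\hf$, for which it produces the factor $L_{n+2w'}$. This recovers Takeuchi's factorisation~\cite[Theorem~1.1]{T} for unequal weights as well.
\end{remark}

\section{The general tractor formula}
\label{sec:tractor}

We now drop the Einstein condition and prove Theorem~\ref{thm:tractor}. Nothing from Sections~\ref{sec:einstein} and~\ref{sec:product} is used.

\subsection{Tractors as ambient tensors}
Let $\nabla$ and $R$ be the connection and curvature of $\cg$. The indices $C,C_j$ may be barred or unbarred, and $\nabla^j$ denotes any string of $j$ derivatives. We write $S*U$ for a universal linear combination of partial contractions of $S\otimes U$.

Put $q=-r$ and $Z_C=\nabla_Cq$. Then $Z^A$ is the vector field $E$, we have $Z^AZ_A=q$ and $\Delta q=n+2$, and contractions of $Z$ into $R$ vanish. A tensor $U$ has weight $(w,w')$ if $\nabla_EU=wU$ and $\nabla_{\bar E}U=w'U$. We call $a=n+w+w'$ its \emph{level}. Each derivative lowers the level by one, and $R$ has level $n-2$. For $U$ of level $a$, the Leibniz rule gives
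\begin{equation}
\label{eqn:sl2}
\Delta(q^lU)=l(a+l+1)q^{l-1}U+q^l\Delta U,
\end{equation}
and one defines
\[ D_CU=a\nabla_CU-Z_C\Delta U. \]
By~\eqref{eqn:sl2} with $l=1$, the restriction $D_CU|_{\mF}$ depends only on $U|_{\mF}$.

As in the statement of~\cite[Theorem~6.6]{CG}, we use the ambient description of tractors (cf.\ \cite{CaG1,CaG2}). A \emph{tractor} is a homogeneous ambient tensor along $\mF$. A \emph{tractor operator} is a linear operator given by a universal formula in $D$, $Z$, $\cg$ and $R$, using tensor products and contractions. A standard tractor $I_A$ of weight $(0,0)$ is \emph{parallel} if its derivatives tangent to $\mF$ vanish; we write $I_{\bar A}$ for its conjugate.

We need two standard facts. First, a tractor $U$ of integer level $a\ge0$ has an extension with
\begin{equation}
\label{eqn:harmonic}
\Delta U=O(q^a).
\end{equation}
Indeed, if $\Delta U=q^{l-1}\varphi$ with $1\le l\le a$, then $\varphi$ has level $a-2l$. By~\eqref{eqn:sl2}, subtracting $q^l\varphi/(l(a-l+1))$ from $U$ achieves $\Delta U=O(q^l)$.

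Second, the Ricci identity and the contracted Bianchi identity give
\begin{equation}
\label{eqn:commutator}
[\Delta,\nabla_C]U=-R_C{}^{C'}\sharp\,\nabla_{C'}U+\Ric*\nabla U+\nabla\Ric*\,U.
\end{equation}
Here $C'$ has the same type as $C$, and $\sharp$ is the action of curvature on the indices of $U$, with $[\nabla_A,\nabla_{\bar B}]=R_{A\bar B}\sharp$. If $U$ is a function, only the middle term is present. By~\eqref{eqn:MA}, $\Ric=O(q^n)$.

\subsection{A telescoping sum}
Fix $k$ and $C_1,\dotsc,C_k$ as in Theorem~\ref{thm:tractor}. A density $f$ of the weight considered there has level $k-1$, so we may extend it with $\Delta f=q^{k-1}\varphi$. Put
\[ f_j=\nabla_{C_j}\dotsm\nabla_{C_1}f,\qquad e_j=[\Delta,\nabla_{C_j}\dotsm\nabla_{C_1}]f. \]
Moving $\Delta$ past one derivative at a time with~\eqref{eqn:commutator} gives, for $j\le k-1$,
\begin{equation}
\label{eqn:ej}
e_j=-\sum_{i=2}^j\nabla_{C_j}\dotsm\nabla_{C_{i+1}}\bigl(R_{C_i}{}^{C'}\sharp\,\nabla_{C'}f_{i-1}\bigr)+O(q^{n+1-j}).
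\end{equation}
The error vanishes on $\mF$ because $j\le n$. In particular $e_0=e_1=0$ on $\mF$.

\begin{prop}
\label{prop:telescope}
Along $\mF$,
\[ (-1)^kZ_{C_k}\dotsm Z_{C_1}\Delta^kf=D_{C_k}\dotsm D_{C_1}f+\sum_{j=2}^{k-1}\frac{(k-1)!}{(k-1-j)!}D_{C_k}\dotsm D_{C_{j+2}}\bigl(Z_{C_{j+1}}e_j\bigr). \]
\end{prop}

\begin{proof}
The tensor $f_j$ has level $k-1-j$, and $\Delta f_j=e_j+\nabla_{C_j}\dotsm\nabla_{C_1}(q^{k-1}\varphi)$. Hence, along $\mF$,
\begin{equation}
\label{eqn:step}
D_{C_{j+1}}f_j+Z_{C_{j+1}}e_j=\begin{cases}(k-1-j)f_{j+1},&0\le j<k-1,\\-(k-1)!\,Z_{C_k}\dotsm Z_{C_1}\varphi,&j=k-1.\end{cases}
\end{equation}
Apply $\frac{(k-1)!}{(k-1-j)!}D_{C_k}\dotsm D_{C_{j+2}}$ and sum over $j$. The terms in $f_1,\dotsc,f_{k-1}$ cancel. This shows that the right side of the proposition equals $-((k-1)!)^2Z_{C_k}\dotsm Z_{C_1}\varphi$. On the other hand $\varphi$ has level $-k-1$, so~\eqref{eqn:sl2} gives, along $\mF$,
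\[ \Delta^kf=\prod_{l=1}^{k-1}l(l-k)\,\varphi=(-1)^{k-1}((k-1)!)^2\varphi.\qedhere \]
\end{proof}

\subsection{Conversion to tractor operators}
For $k=2$, Proposition~\ref{prop:telescope} is Theorem~\ref{thm:tractor} with $\Psi=0$. From now on $k\ge3$, and so $n\ge2$.

\begin{lem}
\label{lem:convert}
Let $U$ have integer level $a$, with $0\le a\le n-1$, and satisfy an equation $\Delta U=R*U+O(q^a)$. For $j\le a$ there is a tractor operator, depending on this equation but not on the solution $U$, which maps $U|_{\mF}$ to $\nabla^jU|_{\mF}$. The hypothesis holds for $U=R$, with $a=n-2$.
\end{lem}

\begin{proof}
Let $j<a$. The definition of $D$, the hypothesis and~\eqref{eqn:commutator} give, along $\mF$,
\begin{equation}
\label{eqn:recursion}
(a-j)\nabla_C\nabla^jU=D_C\nabla^jU+Z_C\Delta\nabla^jU=D_C\nabla^jU+Z_C\sum_{i=0}^j\nabla^{j-i}R*\nabla^iU.
\end{equation}
The Bianchi identity gives $\Delta R=R*R+\nabla^2\Ric=R*R+O(q^{n-2})$. Induction on $j$ in~\eqref{eqn:recursion} now proves the lemma for $U=R$. Only derivatives of $R$ of order at most $n-2$ occur in~\eqref{eqn:recursion}, so the same induction then proves it for general $U$.
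\end{proof}

The same lemma controls parallel tractors. For the conformal counterpart of the extension constructed below, see Graham and Willse~\cite{GW}.

\begin{lem}
\label{lem:parallel}
Let $I$ be a parallel standard tractor or the conjugate of one. Contraction with $I$ commutes with $D_C$. For $p\le n-2$, the contraction of $I$ into any of the four curvature indices of $\nabla^pR$ vanishes on $\mF$.
\end{lem}

\begin{proof}
Any homogeneous extension of $I$ satisfies $\nabla I=dq\otimes J$ on $\mF$ for some $J$ of weight $(-1,-1)$. After subtracting $qJ$, we have $\nabla_CI=qK_C$. Homogeneity gives $Z^{\bar B}K_{\bar B}=0$, so $\Delta I=O(q)$. Thus $\nabla I$ and $\Delta I$ vanish on $\mF$, which proves the first claim.

Since $\Delta I=O(q)$ already, the corrections needed to achieve $\Delta I=O(q^n)$ as in~\eqref{eqn:harmonic} are $O(q^2)$. After making them, $U=\nabla_CI$ still vanishes on $\mF$. It has level $n-1$, and $\Delta U=R*U+O(q^{n-1})$ by~\eqref{eqn:commutator}. Tractor operators are linear, so Lemma~\ref{lem:convert} shows that $\nabla^jI=0$ on $\mF$ for $1\le j\le n$. Differentiating $R_{A\bar B}\sharp I=[\nabla_A,\nabla_{\bar B}]I$ a further $p$ times gives $(\nabla^pR_{A\bar B})\sharp I=0$ on $\mF$. The symmetries of $R$ yield the second claim.
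\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tractor}]
The tensor $U=f_2$ has level $k-3$. By~\eqref{eqn:ej} it satisfies
\[ \Delta U=e_2+\nabla^2(q^{k-1}\varphi)=R*U+O(q^{k-3}), \]
and by~\eqref{eqn:step} we have $(k-1)(k-2)U=D_{C_2}D_{C_1}f$ on $\mF$.

In~\eqref{eqn:ej}, the factor $\nabla_{C'}f_{i-1}$ is of the form $\nabla^{i-2}U$; for $i=2$ this is because $C'$ has the type of $C_2$. By the Leibniz rule, $e_j|_{\mF}$ is a sum of terms $\nabla^pR*\nabla^{p'}U$ with $p+p'=j-2\le k-3\le n-2$. In each term, one of the free indices $C_i$ is a curvature index of $\nabla^pR$. Lemma~\ref{lem:convert} gives a tractor formula for $\nabla^pR$, and expresses $\nabla^{p'}U$ as a tractor operator applied to $D_AD_{\bar B}f$. Substituting these into the sum in Proposition~\ref{prop:telescope} defines $\Psi$.

Finally, contract all the free indices of $\Psi$ with $I$. By Lemma~\ref{lem:parallel}, the contraction in the index $C_i$ passes through the outer $D$-operators and annihilates the coefficient $\nabla^pR$. Hence every term vanishes, whatever the argument of $\Psi$.
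\end{proof}

\begin{remark}
Proposition~\ref{prop:telescope}, together with~\eqref{eqn:ej} and~\eqref{eqn:recursion}, is an algorithm for computing $\Psi$. For $k=3$ no recursion is needed, and it gives
\[ -Z_{C}Z_AZ_{\bar B}\Delta^3f=D_{C}D_AD_{\bar B}f-Z_{C}R_A{}^{A'}\sharp\,D_{A'}D_{\bar B}f. \]
\end{remark}

\end{document}
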